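\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Fm}{\mathbf{Fm}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Cn}{\mathrm{Cn}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Modstar}{\mathsf{Mod}^{*}}
\newcommand{\ModS}{\mathsf{Mod}^{\mathrm{Su}}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\PL}{\mathcal{P}_{\textit{\l}}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Su}{\widetilde{\Omega}}
\newcommand{\pair}[1]{\langle #1\rangle}
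\newcommand{\sineq}{\mathrel{\dashv\mkern1.5mu\vdash}}
\newcommand{\both}{\mathrel{{\lhd}{\rhd}}}

\begin{document}

\title[Finite bases and reduced models]{Finite bases and reduced models for logics of left variable inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03G27. Secondary: 03B22, 03B50.}
\keywords{P\l onka sums, weak Kleene logics, finite axiomatizability, abstract algebraic logic}

\begin{abstract}
We prove that, in a finite language, the left variable inclusion companion of every finitely based logic with a partition function is finitely based. The same holds whenever $x$ is interderivable with a set of formulas in each of which $y$ occurs, and this is the weakest sufficient condition that is stable under expansions. In general the companion need not be finitely based, even for three-valued or algebraizable logics, and it is undecidable whether it is. We also describe the Suszko reduced models of the companion of any logic with a partition function, without assuming equivalentiality or finitarity, and show that a logic is truth-equational exactly when its companion is.
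\end{abstract}

\maketitle

\section{Introduction}

The \emph{left variable inclusion companion} of a propositional logic $\vdash$ keeps the inferences that can be justified without using variables foreign to the conclusion:
\[
\Gamma\vdash^{l}\varphi\iff \Delta\vdash\varphi\text{ for some }\Delta\subseteq\Gamma\text{ with }\Var(\Delta)\subseteq\Var(\varphi).
\]
For classical logic this yields paraconsistent weak Kleene logic (PWK) \cite{BGPP}. The general theory is due to Bonzio, Moraschini and Pra Baldi \cite{BMP}; see also the monograph \cite{BPP}. They showed that $\vdash^l$ is complete with respect to P\l onka sums of models of $\vdash$, and obtained three further results for finitary logics with a partition function. First, a Hilbert-style calculus for $\vdash$ can be turned into one for $\vdash^l$ \cite[Thm.~24]{BMP}. Second, if $\vdash$ is equivalential, the Suszko reduced models of $\vdash^l$ are certain P\l onka sums of reduced models of $\vdash$ \cite[Thm.~31]{BMP}. Third, if $\vdash$ is algebraizable, then $\vdash^l$ is truth-equational \cite[Thm.~40]{BMP}.

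The calculus of \cite{BMP} is always infinite, since it has rules for every formula context. Other presentations attach side conditions to the rules \cite{BGPP,BC} or allow multiple conclusions \cite{CMF}. Even for PWK, the existence of a finite calculus in the ordinary sense remained open until Greati, Marcelino and Rivieccio \cite{GMR} found one. We know of no earlier result transferring finite axiomatizability from a general class of logics to their companions.

We obtain such a result by replacing partition functions with \emph{paddings} (Section~\ref{sec:pad}). A padding is a finite set of formulas $P(x,y)$ that adds variables to a formula in a controlled way. Every partition function is a padding, and so is every finite set of formulas in the two variables $x,y$ such that $x\sineq P(x,y)$; paddings of the latter kind are called \emph{invertible}. Our main result is that, in a finite language, \emph{the companion of every finitely based logic with a padding is finitely based}, by an explicit calculus (Theorem~\ref{thm:calculus}).

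The same tool describes models (Section~\ref{sec:models}). In the presence of a padding, all models of $\vdash^l$ embed into P\l onka sums, and their Suszko congruences are given by a closed formula (Theorem~\ref{thm:models}). This yields a description of the Suszko reduced models of $\vdash^l$ for \emph{every} logic with a partition function (Theorem~\ref{thm:suszko}).

One would like these theorems to hold for all logics. They do not, and in Section~\ref{sec:sharp} we determine what is needed. A non-trivial finitely based logic in a finite language has an invertible padding if and only if the finite basis theorem holds for all its expansions, and likewise for the embedding theorem (Theorem~\ref{thm:sharp}). For an individual calculus no decidable criterion exists (Corollary~\ref{cor:undec}). Among protoalgebraic logics, the representation of reduced models as P\l onka sums forces a partition function (Theorem~\ref{thm:proto}). By contrast, the result on truth-equationality needs no hypothesis at all (Section~\ref{sec:leibniz}). The Appendix shows that neither three-valuedness nor algebraizability can replace the padding.

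Some of the ingredients are borrowed. Our rule (C5) adapts the rule (H2) of \cite{BMP}, and resembles the familiar lifting of a rule by a side disjunct \cite{SS}. Walls come from the theory of modes \cite{RS}. Collapsing the complement of a wall to a point goes back to the subdirect decomposition of P\l onka sums by Lakser, Padmanabhan and Platt \cite{LPP}.

\section{Preliminaries}

\subsection*{Abstract algebraic logic}
We follow \cite{Font}. As in \cite{BMP}, languages have no constant symbols. A \emph{logic} is a substitution invariant consequence relation on the algebra $\Fm$ of formulas over a countably infinite set of variables. It is \emph{non-trivial} if $x\nvdash y$, and \emph{finitely based} if it is axiomatized by finitely many rules, each with finitely many premises. We write $Fm(Y)$ for the set of formulas with variables in $Y$. For a set $\Sigma$, the expression $\Gamma\rhd\Sigma$ stands for all the rules $\Gamma\rhd\varphi$ with $\varphi\in\Sigma$, and $\both$ denotes rules in both directions.

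A rule $\Gamma\rhd\varphi$ is \emph{inclusive} if $\Var(\Gamma)\subseteq\Var(\varphi)$. Thus $\vdash^l$ is axiomatized by the inclusive rules valid in $\vdash$. If $\vdash^l$ is finitely based, then discarding premises gives a finite basis of inclusive rules.

Let $\vdash^v$ be the logic axiomatized by the rules valid in $\vdash$ that involve only finitely many variables. Then ${\vdash^l}\subseteq{\vdash^v}\subseteq{\vdash}$, and $\vdash^v$ has the same companion as $\vdash$. If $\vdash$ is finitary, then ${\vdash^v}={\vdash}$, so a reader interested only in finitary logics may ignore the superscript.

A homomorphism $h$ from a matrix $\pair{\A,F}$ to a matrix $\pair{\B,G}$ is \emph{strict} if $F=h^{-1}[G]$. We write $\SSS$ for isomorphic copies of submatrices. The Leibniz congruence $\Omega^{\A}F$ is the largest congruence compatible with $F$. The Suszko congruence $\Su^{\A}_{\vdash}F$ is the intersection of the $\Omega^{\A}G$ over all $\vdash$-filters $G\supseteq F$. The classes of models, Leibniz reduced models and Suszko reduced models are $\Mod(\vdash)$, $\Modstar(\vdash)$ and $\ModS(\vdash)$. The algebraic reducts of the last class form $\Alg(\vdash)$.

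A logic is \emph{protoalgebraic} if $\emptyset\vdash\Delta(x,x)$ and $x,\Delta(x,y)\vdash y$ for some set $\Delta(x,y)$. The following facts are standard \cite[Chs.~4--6]{Font}.

\begin{lemma}\label{lem:aal}
Let $\vdash$ be a logic.
\begin{enumerate}[\normalfont(i)]
\item $\ModS(\vdash)$ is closed under direct products and contains the quotient of each model by its Suszko congruence. This quotient validates the same rules as the model.
\item If $r\colon\B\to\A$ is a surjective homomorphism and $G$ is a $\vdash$-filter on $\A$, then $r^{-1}[G]$ is a $\vdash$-filter and $\Omega^{\B}r^{-1}[G]=r^{-1}[\Omega^{\A}G]$.
\item $\Alg(\vdash)\vDash\epsilon\approx\delta$ if and only if $\chi(\epsilon,\vec z\,)\sineq\chi(\delta,\vec z\,)$ for all formulas $\chi$.
\item $\vdash$ is protoalgebraic if and only if $\Modstar(\vdash)=\ModS(\vdash)$. It is equivalential if and only if $\Modstar(\vdash)$ is closed under submatrices and direct products.
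\end{enumerate}
\end{lemma}

\subsection*{P\l onka sums}
A \emph{directed system} $X$ consists of a join semilattice $I$, disjoint matrices $\pair{\A_i,F_i}$ for $i\in I$, called \emph{fibers}, and homomorphisms $f_{ij}\colon\A_i\to\A_j$ for $i\le j$. We require that $f_{ii}$ be the identity, $f_{jk}f_{ij}=f_{ik}$, and $f_{ij}[F_i]\subseteq F_j$. The \emph{P\l onka sum} $\PL(X)$ has universe $\bigcup_i A_i$ and designated set $\bigcup_i F_i$. An operation is computed by moving its arguments to the fiber indexed by the join of their indices. For a class $\mathsf M$, we let $\PL(\mathsf M)$ be the class of isomorphic copies of sums of systems in $\mathsf M$.

\begin{lemma}[{\cite[Lemma~13]{BMP}}]\label{lem:sound}
$\PL(\Mod(\vdash))\subseteq\Mod(\vdash^l)$ for every logic $\vdash$.
\end{lemma}

Let $x\cdot y$ be a formula whose variables are exactly $x$ and $y$. As in \cite{BMP}, it is a \emph{partition function} for $\vdash$ if $x\vdash x\cdot y$ and $\Alg(\vdash)$ satisfies, for each connective $g$,
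\begin{equation}\label{eq:pf}
\begin{gathered}
x\cdot x\approx x,\qquad (x\cdot y)\cdot z\approx x\cdot(y\cdot z)\approx x\cdot(z\cdot y),\\
g(\vec x\,)\cdot y\approx g(x_1\cdot y,\dots,x_n\cdot y),\qquad y\cdot g(\vec x\,)\approx y\cdot x_1\cdot\ldots\cdot x_n.
\end{gathered}
\end{equation}
This is automatic when $\Alg(\vdash)\vDash x\cdot y\approx x$, in which case we call the partition function \emph{strict}.

P\l onka's theorem \cite[Thm.~II]{Plonka} states that an algebra satisfying \eqref{eq:pf} is a P\l onka sum of algebras satisfying $x\cdot y\approx x$. In every such sum
\begin{equation}\label{eq:dot}
a\cdot b=f_{i,i\vee j}(a)\qquad(a\in A_i,\ b\in A_j).
\end{equation}
In particular the fibers are uniquely determined: $a$ and $b$ share a fiber exactly when $a\cdot b=a$ and $b\cdot a=b$.

\subsection*{Walls}
A \emph{wall} of $\A$ is a set $W\subseteq A$ such that, for each connective $g$, we have $g(a_1,\dots,a_n)\in W$ if and only if $a_1,\dots,a_n\in W$. A valuation therefore sends a formula into $W$ exactly when it sends all its variables into $W$. Non-empty walls are subalgebras, and each $c\in A$ lies in a least wall $W(c)$. For a subset $G$ and a congruence $\theta$ of a non-empty wall $W$, put
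\[
G^{+}=G\cup(A\smallsetminus W),\qquad \theta^{+}=\theta\cup(A\smallsetminus W)^2 .
\]
Then $\theta^+$ is a congruence of $\A$. Moreover, \emph{if $G$ is a $\vdash^v$-filter on $W$, then $G^+$ is a $\vdash^l$-filter on $\A$}. Indeed, a valuation that sends the conclusion of an inclusive rule into $W$ sends all the variables of the rule into $W$.

\section{Logics with a padding and finite axiomatizations}\label{sec:pad}

\begin{definition}\label{def:pad}
Let $P(x,y)$ be a finite non-empty set of formulas, each having exactly the variables $x$ and $y$. Write $P(\Gamma,z)$ for $\bigcup_{\gamma\in\Gamma}P(\gamma,z)$. We call $P$ a \emph{padding} for $\vdash$ if
\begin{enumerate}[(a)]
\item $x\vdash P(x,y)$ and $P(x,x)\vdash x$;
\item $P(x,\alpha)\vdash P(x,\beta)$ whenever $\Var(\alpha)\subseteq\Var(\beta)$;
\item $P(\Gamma,z)\vdash P(\varphi,z)$ whenever $\Gamma\vdash\varphi$ and $z$ is a variable.
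\end{enumerate}
It is \emph{invertible} if in addition $P(x,y)\vdash x$.
\end{definition}

Notice that $x\sineq P(x,y)$ alone implies (a)--(c).

\begin{lemma}\label{lem:pfpad}
If $x\cdot y$ is a partition function for $\vdash$, then $\{x\cdot y\}$ is a padding for $\vdash$.
\end{lemma}

\begin{proof}
By P\l onka's theorem and \eqref{eq:dot}, $\Alg(\vdash)$ satisfies $x\cdot x\approx x$ and, when $\Var(\alpha)\subseteq\Var(\beta)$, also $(x\cdot\alpha)\cdot\beta\approx x\cdot\beta$. Together with $x\vdash x\cdot y$ and Lemma~\ref{lem:aal}(iii), this gives (a) and (b). It also satisfies $\gamma\cdot z\approx\sigma(\gamma)$ for every $\gamma$, where $\sigma$ substitutes $u\cdot z$ for each variable $u$. So (c) follows from substitution invariance.
\end{proof}

\begin{example}\label{ex:pad}
The formula $x\wedge(x\vee y)$ is an invertible padding as soon as the rules $x,y\rhd x\wedge y$, $x\wedge y\rhd x$ and $x\rhd x\vee y$ are valid. So is $(y\to y)\to x$, given the axiom $y\to y$, modus ponens and $x\rhd y\to x$. No replacement property is involved. For instance, classical logic with an extra connective $\Box$, subject to no rules, has an invertible padding. It has no partition function, because $\Box(x\cdot x)\nvdash\Box x$ for every candidate $x\cdot y$.
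\qed
\end{example}

Fix a formula $x\circ y$ whose variables are exactly $x$ and $y$, for instance a member of $P$. Iterated $\circ$-products are bracketed to the left. Let $E$ consist of the identities
\[
y_1\circ y_1\approx y_1,\qquad y_1\circ y_2\approx y_2\circ y_1,\qquad (y_1\circ y_2)\circ y_3\approx y_1\circ(y_2\circ y_3),
\]
together with $g(y_1,\dots,y_n)\approx y_1\circ\dots\circ y_n$ for each connective $g$.

\begin{definition}
Let $\mathcal H$ be a set of rules, each in finitely many variables. The calculus $\mathcal H^P$ has the rules
\begin{align}
x&\rhd P(x,y)\tag{C1}\\
P(x,x)&\rhd x\tag{C2}\\
P(x,y)&\rhd P(x,y\circ z)\tag{C3}\\
P(x,\epsilon)&\both P(x,\delta)\qquad P(x,\epsilon\circ z)\both P(x,\delta\circ z)\tag{C4}\\
P(\Gamma,z)&\rhd P(\varphi,z\circ u_1\circ\dots\circ u_k).\tag{C5}
\end{align}
In (C4), $\epsilon\approx\delta$ ranges over $E$. In (C5), $\Gamma\rhd\varphi$ ranges over $\mathcal H$, the variables of $\Gamma$ are $u_1,\dots,u_k$, and $z$ is a fresh variable.
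\end{definition}

The second argument of $P$ serves as a record of variables. Rule (C5) enters in the record whatever an inference would lose, and (C4) erases redundant entries. Since the record stays in one fixed position, arbitrary contexts are never needed. The next lemma makes this precise.

\begin{lemma}\label{lem:key}
Suppose that $\pair{\A,F}$ validates $\mathcal H^P$. For $c\in A$ put
\[
F^{c}=\{u\in W(c):P(u,c)\subseteq F\}.
\]
\begin{enumerate}[\normalfont(i)]
\item If $u\in A$, $b\in W(c)$ and $P(u,b)\subseteq F$, then $P(u,c)\subseteq F$.
\item $F\cap W(c)\subseteq F^c$, and $c\in F^c$ if and only if $c\in F$.
\item $\pair{W(c),F^c}$ validates $\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Write $b\sim b'$ when, for all $u,d\in A$,
\begin{align*}
P(u,b)\subseteq F&\iff P(u,b')\subseteq F,\\
P(u,b\circ d)\subseteq F&\iff P(u,b'\circ d)\subseteq F.
\end{align*}
This is an equivalence relation. By (C4), it relates the two sides of every instance of an identity in $E$.

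If $b\sim b'$, then $b\circ d\sim b'\circ d$. Indeed, the first condition for this pair is the second condition for $b\sim b'$. The second follows in the same way, since $(b\circ d)\circ e\sim b\circ(d\circ e)$ and $(b'\circ d)\circ e\sim b'\circ(d\circ e)$. By commutativity, $\sim$ is thus a congruence of $\pair{A,\circ}$, and the quotient is a semilattice.

Since $g(b_1,\dots,b_n)\sim b_1\circ\dots\circ b_n$, the set $\{b:b\circ c\sim c\}$ is a wall. It contains $c$, hence all of $W(c)$. Now if $b\in W(c)$ and $P(u,b)\subseteq F$, then $P(u,b\circ c)\subseteq F$ by (C3), and so $P(u,c)\subseteq F$.

(ii): This is immediate from (C1) and (C2).

(iii): Let $\Gamma\rhd\varphi$ be in $\mathcal H$, and let $h$ be a valuation into $W(c)$ with $h[\Gamma]\subseteq F^c$. Applying (C5) with $z$ sent to $c$, we obtain $P(h(\varphi),b)\subseteq F$ for $b=c\circ h(u_1)\circ\dots\circ h(u_k)$. As $b\in W(c)$, part (i) gives $h(\varphi)\in F^c$.
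\end{proof}

\begin{theorem}\label{thm:calculus}
Let $\vdash$ be a logic with a padding $P$, and let $\mathcal H$ axiomatize $\vdash^v$ by rules in finitely many variables. Then $\mathcal H^P$ axiomatizes $\vdash^l$.

In particular, if a finitely based logic in a finite language has a padding, for instance a partition function, then its companion is finitely based.
\end{theorem}

\begin{proof}
The rules of $\mathcal H^P$ are inclusive, because both variables occur in each member of $P$. They are valid in $\vdash$: for (C1) and (C2) use (a), for (C3) and (C4) use (b), and for (C5) use (c) followed by (b). Hence they are valid in $\vdash^l$.

Conversely, let $\pair{\A,F}$ validate $\mathcal H^P$, and let $\Gamma\rhd\varphi$ be an inclusive rule of $\vdash$. Take a valuation $h$ with $h[\Gamma]\subseteq F$, and put $c=h(\varphi)$. All variables of the rule are sent into $W(c)$. By Lemma~\ref{lem:key}, $F^c$ is a $\vdash^v$-filter on $W(c)$ containing $h[\Gamma]$. Thus $c\in F^c$, that is, $c\in F$. So every model of $\mathcal H^P$ is a model of $\vdash^l$, which proves completeness.

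Finally, $\mathcal H^P$ is finite when $\mathcal H$ and the language are finite, and its rules have finitely many premises when those of $\mathcal H$ do.
\end{proof}

If $P$ is a single formula and there are $m$ connectives, then $\mathcal H^P$ has at most $|\mathcal H|+4m+15$ rules. The theorem covers classical logic, where it gives a new finite calculus for PWK. It equally covers all finitely based superintuitionistic, modal and substructural logics in a finite language with lattice connectives. For invertible paddings there is a converse.

\begin{corollary}\label{cor:iff}
Let $\vdash$ be a non-trivial finitary logic with an invertible padding $P$. Then $\vdash^l$ is finitely based if and only if $\vdash$ is finitely based and the language is finite.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:calculus}. For the other, let $\mathcal K$ be a finite basis of $\vdash^l$. If $\Gamma\vdash\varphi$ with $\Gamma$ finite, then $\Gamma\vdash^l P(\varphi,\beta)$ for any $\beta$ containing the variables of $\Gamma$. So $\mathcal K$ and $P(x,y)\rhd x$ axiomatize $\vdash$.

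Suppose that a connective $g$ occurs neither in $\mathcal K$ nor in $P$. Take a $\mathcal K$-derivation of $x$ from $P(x,g(x,\dots,x))$, and replace by $y$ every maximal subformula whose main connective is $g$. The result is a $\mathcal K$-derivation of $x$ from $P(x,y)$. As $y$ occurs in each premise, $\emptyset\vdash x$, contrary to non-triviality.
\end{proof}

\begin{corollary}
The companion of any finitely based logic in a finite language is a fragment of a finitely based logic with one more connective.
\end{corollary}

\begin{proof}
Add a binary connective $\cdot$ with the rules $x\both x\cdot y$. This is conservative, since $\cdot$ can be read as the first projection in any model. Hence the companion of the new logic is conservative over $\vdash^l$, and Theorem~\ref{thm:calculus} applies to it.
\end{proof}

\section{Models and Suszko reduced models of $\vdash^l$}\label{sec:models}

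We begin with what can be said about an arbitrary logic.

\begin{proposition}\label{prop:all}
For every logic $\vdash$, the models of $\vdash^l$ are exactly the strict homomorphic images of members of $\SSS\PL(\Mod(\vdash))$.
\end{proposition}

\begin{proof}
Such images are models by Lemma~\ref{lem:sound}. Conversely, let $\pair{\A,F}$ be a model of $\vdash^l$. Treat the elements of $A$ as variables, and let $T\subseteq Fm(A)$ be the preimage of $F$ under the evaluation map. For finite non-empty $Y\subseteq A$ put
\[
T_Y=\{\varphi\in Fm(Y):T\cap Fm(Y)\vdash\varphi\}.
\]
The matrices $\pair{\Fm(Y),T_Y}$ are models of $\vdash$, and disjoint copies of them form a directed system under the inclusion maps. Sending $\varphi$ to its copy in the fiber indexed by $\Var(\varphi)$ embeds $\Fm(A)$ into the sum. The embedding is strict: since $T$ is a $\vdash^l$-filter, $\varphi\in T_{\Var(\varphi)}$ holds exactly when $\varphi\in T$.
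\end{proof}

\subsection{Logics with a padding}
A padding makes the homomorphic images unnecessary. Note that, by Theorem~\ref{thm:calculus}, Lemma~\ref{lem:key} applies to every model $\pair{\A,F}$ of $\vdash^l$ and shows that each $F^c$ is a $\vdash^v$-filter on $W(c)$.

\begin{theorem}\label{thm:models}
Let $\vdash$ be a logic with a padding. Then
\[
\Mod(\vdash^l)=\SSS\PL(\Mod(\vdash^v)).
\]
Moreover, for every $\pair{\A,F}\in\Mod(\vdash^l)$,
\begin{equation}\label{eq:suszko}
\Su^{\A}_{\vdash^l}F=\bigcap_{c\in A\smallsetminus F}\bigl(\Su^{W(c)}_{\vdash^v}F^c\bigr)^{+}.
\end{equation}
\end{theorem}

\begin{proof}
The inclusion $\supseteq$ in the first equality is Lemma~\ref{lem:sound} for $\vdash^v$. Now let $\pair{\A,F}\in\Mod(\vdash^l)$. Ordered by inclusion, the walls $W(c)$ form a semilattice, with $W(c)\vee W(d)=W(c\circ d)$. Also $W(g(c_1,\dots,c_n))=W(c_1)\vee\dots\vee W(c_n)$. By Lemma~\ref{lem:key}(i), $W(c)\subseteq W(d)$ implies $F^c\subseteq F^d$, and in particular $F^c$ depends only on $W(c)$. Thus disjoint copies of the matrices $\pair{W(c),F^c}$, with the inclusion maps, form a directed system of models of $\vdash^v$. Sending $c$ to its copy in the fiber $W(c)$ embeds $\A$ into the sum, and the embedding is strict by Lemma~\ref{lem:key}(ii).

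Let $\theta$ be the congruence on the right of \eqref{eq:suszko}. To prove $\theta\subseteq\Su^{\A}_{\vdash^l}F$, we check that $\theta$ is compatible with every $\vdash^l$-filter $G\supseteq F$. Suppose that $\pair{a,c}\in\theta$ with $a\in G$ and $c\notin G$. Then $c\notin F$, so $a\in W(c)$ and $\pair{a,c}\in\Su^{W(c)}_{\vdash^v}F^c$. This congruence is compatible with the $\vdash^v$-filter $G^c\supseteq F^c$, and $a\in G^c$. Hence $c\in G^c$, so $c\in G$, a contradiction.

Conversely, let $\pair{a,b}\in\Su^{\A}_{\vdash^l}F$ and $c\notin F$. For every $\vdash^v$-filter $G\supseteq F^c$ on $W(c)$, the set $G^+$ is a $\vdash^l$-filter containing $F$, and so $\pair{a,b}\in\Omega^{\A}G^+$. If $a,b\in W(c)$, this gives $\pair{a,b}\in\Omega^{W(c)}G$ for all such $G$, as required. If $a,b\notin W(c)$, there is nothing to prove.

It remains to exclude that $a\in W(c)$ and $b\notin W(c)$. Take $G=F^c$. Then $P(c,b)\subseteq A\smallsetminus W(c)\subseteq G^+$, whence $P(c,a)\subseteq G^+$. By Lemma~\ref{lem:key}(i) applied to $\pair{\A,G^+}$ and by (C2), we get $c\in G^+$. Thus $c\in F^c$, contradicting $c\notin F$.
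\end{proof}

\subsection{Logics with a partition function}
In this case the Suszko reduced models are themselves P\l onka sums. Their fibers need not be Suszko reduced \cite[Example~42]{BMP}, and condition (S2) below is the right substitute.

\begin{theorem}\label{thm:suszko}
Let $\vdash$ be any logic with a partition function $\cdot$. A matrix belongs to $\ModS(\vdash^l)$ if and only if it is the P\l onka sum of a directed system of models $\pair{\A_i,F_i}$ of $\vdash^v$ such that each $\A_i$ satisfies $x\cdot y\approx x$ and
\begin{enumerate}[\normalfont(S1)]
\item whenever $i<j$, there is $k\ge i$ with $j\nleq k$ and $F_k\ne A_k$;
\item whenever $a,b\in A_i$ are distinct, there is $k\ge i$ with
\[
\pair{f_{ik}(a),f_{ik}(b)}\notin\Su^{\A_k}_{\vdash^v}F_k .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Consider first any model $\pair{\A,F}$ of $\vdash^l$ in which $\A$ is a P\l onka sum of algebras $\A_i$ satisfying $x\cdot y\approx x$. Put $F_i=F\cap A_i$, and use the padding $\{x\cdot y\}$. Let $c\in A_k$. The set $\bigcup_{i\le k}A_i$ is a wall, and $c\cdot u=c$ for each of its elements $u$, so it equals $W(c)$. By \eqref{eq:dot}, the map $r_k(u)=u\cdot c$ is a homomorphism of $W(c)$ onto $\A_k$ that extends each $f_{ik}$, and $F^c=r_k^{-1}[F_k]$. In particular $F_k=F^c\cap A_k$ is a $\vdash^v$-filter on $\A_k$. Since $x\vdash^l x\cdot y$, we also have $f_{ik}[F_i]\subseteq F_k$. So $\pair{\A,F}$ is the P\l onka sum of the models $\pair{\A_i,F_i}$ of $\vdash^v$. We claim that
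\begin{equation}\label{eq:suszko2}
\Su^{\A}_{\vdash^l}F=\bigcap_{k\,:\,F_k\ne A_k}\bigl(r_k^{-1}[\Su^{\A_k}_{\vdash^v}F_k]\bigr)^{+}.
\end{equation}

The inclusion $\subseteq$ follows from \eqref{eq:suszko} and Lemma~\ref{lem:aal}(ii). For the other, let $G\supseteq F$ be a $\vdash^l$-filter, and suppose that $\pair{a,c}$ lies in the right-hand side, with $a\in G$ and $c\in A_k\smallsetminus G$. Then $F_k\neq A_k$, so $a\in W(c)$ and $\pair{a\cdot c,c}\in\Su^{\A_k}_{\vdash^v}F_k$. By the first paragraph applied to $G$, the set $G\cap A_k$ is a $\vdash^v$-filter. It contains $F_k$ and $a\cdot c$, hence $c$, a contradiction. This proves the claim.

Next we show that \eqref{eq:suszko2} is the identity exactly when (S1) and (S2) hold. If (S1) fails for $i<j$, then \eqref{eq:suszko2} identifies each $a\in A_i$ with $f_{ij}(a)$. If (S2) fails for $a,b$, it identifies $a$ with $b$. Conversely, assume both conditions, and let $a\in A_i$ and $b\in A_j$ be distinct. If $i=j$, the index $k$ given by (S2) separates them; here $F_k\ne A_k$, since otherwise $\Su^{\A_k}_{\vdash^v}F_k$ would be total. If, say, $j\nleq i$, then (S1) for $i<i\vee j$ gives $k\geq i$ with $j\nleq k$ and $F_k\ne A_k$, and this index separates them.

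By Lemma~\ref{lem:sound}, every sum as in the statement is a model of $\vdash^l$, so it is Suszko reduced. Finally, let $\pair{\A,F}\in\ModS(\vdash^l)$. The two sides of each identity in \eqref{eq:pf} have the same variables, so the rules expressing it in Lemma~\ref{lem:aal}(iii) are inclusive. Hence $\A$ satisfies \eqref{eq:pf}. By P\l onka's theorem the preceding paragraphs apply to $\pair{\A,F}$.
\end{proof}

If the fibers are Suszko reduced, then (S2) is automatic, and (S1) has content only when $F_i=A_i$. It then becomes the condition of \cite[Thm.~31]{BMP}. We can say exactly when that simpler description is correct.

\begin{corollary}\label{cor:simple}
Let $\vdash$ be a logic with a strict partition function.
\begin{enumerate}[\normalfont(i)]
\item $\ModS(\vdash^l)\subseteq\PL(\Mod(\vdash))$ if and only if ${\vdash}={\vdash^v}$.
\item $\ModS(\vdash^l)\subseteq\PL(\ModS(\vdash))$ if and only if ${\vdash}={\vdash^v}$ and $\ModS(\vdash)$ is closed under submatrices. In this case $\ModS(\vdash^l)$ consists of the sums of the systems in $\ModS(\vdash)$ that satisfy {\normalfont(S1)}.
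\end{enumerate}
\end{corollary}

\begin{proof}
(i): One direction is Theorem~\ref{thm:suszko}. For the other, note that $\ModS(\vdash^v)\subseteq\ModS(\vdash^l)$. By Lemma~\ref{lem:aal}(iii), the members of $\ModS(\vdash^v)$ satisfy $x\cdot y\approx x$, so their P\l onka decompositions have a single fiber. The assumed inclusion therefore makes them models of $\vdash$, whence ${\vdash}={\vdash^v}$.

(ii): By (i) we may assume ${\vdash}={\vdash^v}$. Suppose that $\ModS(\vdash)$ is closed under submatrices. In a system satisfying (S2), the maps $f_{ik}$ induce an embedding of $\pair{\A_i,F_i}$ into the product of the Suszko quotients of the $\pair{\A_k,F_k}$, $k\ge i$. It is strict because $f_{ik}[F_i]\subseteq F_k$ and the factor $k=i$ is present. So each fiber is in $\ModS(\vdash)$, and the description follows from Theorem~\ref{thm:suszko}.

Conversely, assume the inclusion, and let $N$ be a submatrix of $M\in\ModS(\vdash)$. If every element of $M$ is designated, then $M$ has one element and $N=M$. Otherwise, index a system by the four-element Boolean lattice, with $N$ at the bottom, copies of $M$ elsewhere, and the natural inclusions as maps. Conditions (S1) and (S2) hold, so the sum is in $\ModS(\vdash^l)$. By assumption it is a sum of members of $\ModS(\vdash)$, and these satisfy $x\cdot y\approx x$. By uniqueness of the fibers, $N$ is one of them.
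\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}

\subsection{Paddings}
An \emph{expansion} of $\vdash$ is a logic that contains $\vdash$, in the same or a larger language. Let $\vdash_*$ be the least expansion of $\vdash$ with a new binary connective $*$ and the rule
\[
x*y\rhd x.
\]
This one expansion detects invertible paddings. We need the following criterion.

\begin{lemma}\label{lem:K}
Let $\vdash$ be non-trivial and finitary, and let $K$ be the theory generated by $\Cn_\vdash(x)\smallsetminus Fm(x)$. Then $\vdash$ has an invertible padding if and only if $x\in K$.
\end{lemma}

\begin{proof}
An invertible padding is contained in $\Cn_\vdash(x)\smallsetminus Fm(x)$ and entails $x$. Conversely, if $x\in K$, some finite subset of $\Cn_\vdash(x)\smallsetminus Fm(x)$ entails $x$. Substituting $y$ for all variables other than $x$, we get a finite set $Q(x,y)\sineq x$ with $y$ occurring in each member. Some member $q(x,y)$ also contains $x$, since otherwise $x\vdash Q\vdash z$. Then $Q(x,q(x,y))$ is an invertible padding.
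\end{proof}

\begin{theorem}\label{thm:sharp}
For a non-trivial finitary logic $\vdash$, the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\vdash$ has an invertible padding.
\item $\Mod(\vdash_1^l)=\SSS\PL(\Mod(\vdash_1))$ for every finitary expansion $\vdash_1$ of $\vdash$.
\item $\ModS(\vdash_*^l)\subseteq\SSS\PL(\Mod(\vdash_*))$.
\end{enumerate}
If $\vdash$ is finitely based and its language is finite, they are also equivalent to:
\begin{enumerate}[\normalfont(i),start=4]
\item Every finitely based expansion of $\vdash$ in a finite language has a finitely based companion.
\item $\vdash_*^l$ is finitely based.
\end{enumerate}
\end{theorem}

\begin{proof}
Invertible paddings pass to expansions, so (i) implies (ii) and (iv) by Theorems~\ref{thm:models} and~\ref{thm:calculus}. Clearly (ii) implies (iii), and (iv) implies (v). We assume that (i) fails and refute (iii) and (v).

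Let $K$ be as in Lemma~\ref{lem:K}, so that $x\notin K$. Choose distinct variables $p,v_0,v_1,\dots$ other than $x$. In the original language put
\[
U=\Cn_\vdash(x,p),\qquad F=K\cup(U\smallsetminus Fm(x)).
\]
Then $K\subseteq F\subseteq U$, $p\in F$ and $x\notin F$. By non-triviality, the only variables in $U$ are $x$ and $p$, and no variable belongs to $K$.

Let $\A$ be any expansion of $\Fm$ by an operation $*$ with values in $\{p,v_0,v_1,\dots\}$, such that $\alpha*\beta=p$ only if $\alpha=x$. Then $\pair{\A,U}$ and $\pair{\A,K}$ are models of $\vdash_*$.

\smallskip
\emph{Claim. If a valuation $h$ refutes an inclusive rule $\Gamma\rhd\varphi$ of $\vdash_*$ in $\pair{\A,F}$, then $h$ sends the variables of the rule into $Fm(x)$, and $p$ occurs in $h(\gamma)$ for some $\gamma\in\Gamma$.}

\smallskip
Since $h[\Gamma]\subseteq U$, we have $h(\varphi)\in U\smallsetminus F\subseteq Fm(x)$. An operation of $\A$ takes a value in $Fm(x)$ only if all its arguments are in $Fm(x)$. This gives the first assertion. Suppose that $p$ occurs in no $h(\gamma)$. Substituting $x$ for $p$ in $x,p\vdash h(\gamma)$ gives $x\vdash h(\gamma)$. So each $h(\gamma)\in F$ is either in $K$ already or one of the generators of $K$. Hence $h[\Gamma]\subseteq K$ and $h(\varphi)\in K\subseteq F$, a contradiction. This proves the claim.

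\smallskip
To refute (v), fix $n$. Put $x*v_k=v_{k+1}$ for $k<n$ and $x*v_n=p$, and let all other products be $v_0$. Suppose that $*$ is nested to depth $d\le n+1$ in $\psi$, and that $h$ sends the variables of $\psi$ into $Fm(x)$. By induction, $\Var(h(\psi))\subseteq\{x,v_0,\dots,v_{d-1}\}$. By the claim, $\pair{\A,F}$ thus validates all inclusive rules of $\vdash_*$ of $*$-depth at most $n+1$. But it refutes the inclusive rule
\[
x*(x*\cdots(x*x)\cdots)\rhd x
\]
with $n+2$ occurrences of $*$, whose premise evaluates to $p$. Since $n$ is arbitrary, $\vdash_*^l$ has no finite basis.

To refute (iii), put $x*p=p$, and let all other products be $v_0$. Now $p$ occurs in no element of the subalgebra generated by $Fm(x)$. By the claim, $\pair{\A,F}$ is a model of $\vdash_*^l$. It is not a model of $\vdash_*$, as $x*p\in F$ and $x\notin F$. Its Suszko quotient $M\in\ModS(\vdash^l_*)$ is therefore not a model of $\vdash_*$ either. However, $\A$, and hence $M$, satisfies $y*y\approx z*z$. A subalgebra of a P\l onka sum satisfying this identity lies within one fiber. So $M\notin\SSS\PL(\Mod(\vdash_*))$.
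\end{proof}

\begin{corollary}\label{cor:undec}
It is undecidable whether the logic of a given finite calculus in a finite language has a finitely based companion.
\end{corollary}

\begin{proof}
It is undecidable whether a two-counter machine started on empty counters halts \cite{Minsky}. Given a machine with initial state $q_0$ and halting state $q_h$, take a binary connective for each state, unary connectives $s,o$, and a further binary connective $\cdot$. The calculus has the axiom $q_0(ou,ov)$. An increment of the first counter is represented by $q(u,v)\rhd q'(su,v)$. A decrement with zero test is represented by $q(su,v)\rhd q'(u,v)$ and $q(ou,v)\rhd q''(ou,v)$. The second counter is treated likewise. Finally, add
\[
x\rhd x\cdot y\qquad\text{and}\qquad q_h(u,v),\,x\cdot y\rhd x,
\]
and let $\vdash$ be the resulting logic.

If the machine halts, an instance of $q_h(u,v)$ is a theorem. Then $x\cdot y$ is an invertible padding, and $\vdash_*^l$ is finitely based by Theorem~\ref{thm:calculus}.

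Otherwise, let $R$ consist of $x$ and all formulas $q(s^mo\alpha,s^no\beta)$ such that the configuration $(q,m,n)$ is reachable. Let $T$ be the closure of $R$ under the maps $\alpha\mapsto\alpha\cdot\beta$. Both $T$ and $T\smallsetminus\{x\}$ are closed under the rules. Hence $\vdash$ is non-trivial and $K\subseteq T\smallsetminus\{x\}$. By Lemma~\ref{lem:K} and Theorem~\ref{thm:sharp}, $\vdash_*^l$ is not finitely based.
\end{proof}

\subsection{Partition functions}
For protoalgebraic logics, the representation by P\l onka sums can be characterized without passing to expansions.

\begin{theorem}\label{thm:proto}
Let $\vdash$ be a non-trivial protoalgebraic logic.
\begin{enumerate}[\normalfont(i)]
\item $\ModS(\vdash^l)\subseteq\PL(\Mod(\vdash))$ if and only if $\vdash$ has a partition function and ${\vdash}={\vdash^v}$.
\item $\ModS(\vdash^l)\subseteq\PL(\Modstar(\vdash))$ if and only if, in addition, $\vdash$ is equivalential.
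\end{enumerate}
\end{theorem}

\begin{proof}
The right-to-left direction of (i) is Theorem~\ref{thm:suszko}. It suffices to show that the inclusion in (i) yields a \emph{strict} partition function. Everything else then follows from Corollary~\ref{cor:simple} and Lemma~\ref{lem:aal}(i), (iv).

Let $\Delta$ witness protoalgebraicity. Its members in only one variable are theorems and may be dropped. So we assume that both variables occur in each member; by non-triviality, $\Delta\ne\emptyset$. Let $T$ be the $\vdash^l$-theory generated by $\{y\}\cup\Delta(y,z)$, and let $\theta$ be its Suszko congruence for $\vdash^l$. By assumption, $\pair{\Fm/\theta,T/\theta}$ is a P\l onka sum of models of $\vdash$. Write $i(\alpha)$ for the index of the fiber of $\alpha/\theta$; it is the join of the indices of the variables of $\alpha$. The definition of the operations of the sum gives:
\begin{enumerate}
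\item[$(\dagger)$] if $u$ is a variable, $j\ge i(u)$ and $t/\theta=f_{i(u)j}(u/\theta)$, then replacing occurrences of $u$ by $t$ in a formula of index at least $j$ does not change its $\theta$-class.
\end{enumerate}

We first show that $i(x)$ is not the greatest index. Suppose it is, and let $t$ represent $f_{i(z)i(x)}(z/\theta)$. The top fiber is a model of $\vdash$ in which the images of $y$ and of $\Delta(y,z)$ are designated, so $t\in T$. By $(\dagger)$ and $\emptyset\vdash\Delta(t,t)$, also $\Delta(t,z)\subseteq T$. Let $T'$ consist of the theorems and of the formulas containing $y$. This is a $\vdash^l$-theory containing $T$, so $\theta$ is compatible with it. If $y\notin\Var(t)$, then $t$ and the members of $\Delta(t,z)$ are theorems, whence $\emptyset\vdash z$. If $y\in\Var(t)$, then $\Delta(t,x)\subseteq T'$, and $(\dagger)$ gives $\Delta(z,x)\subseteq T'$. Then $\emptyset\vdash\Delta(z,x)$, whence $z\vdash x$. Both cases contradict non-triviality.

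So there is an index $j>i(x)$. Now let $t$ represent $f_{i(x)j}(x/\theta)$. Then $t$ contains a variable other than $x$. Choose a new variable $w$ and a theorem $\top\in\Delta(w,w)$. Let $\sigma$ send $y$, $z$ and all variables of $t$ other than $x$ to $\top$, and fix the remaining variables. It sends the generators of $T$, and hence all of $T$, to theorems of $\vdash$.

Let $\chi(v)$ be a formula in which $v$ occurs and whose other variables lie outside $\Var(t)\cup\{x,y,z,w\}$. By $(\dagger)$ and $\emptyset\vdash\Delta(\chi(t),\chi(t))$,
\[
\Delta(\chi(x),\chi(t))\cup\Delta(\chi(t),\chi(x))\subseteq T.
\]
Applying $\sigma$, we obtain $\chi(x)\sineq\chi(\sigma t)$. By substitution this holds for all $\chi$, so $\Alg(\vdash)\vDash\sigma t\approx x$. The formula $\sigma t$ contains $w$ and no variable besides $x$ and $w$. It contains $x$ by non-triviality. Hence it is a strict partition function.
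\end{proof}

In particular, the logic with $\Box$ in Example~\ref{ex:pad} shows that $\SSS$ cannot be dropped from Theorem~\ref{thm:models}, even for Suszko reduced models. We do not know an analogue of Theorem~\ref{thm:proto} for arbitrary logics.

\section{Classification in the Leibniz hierarchy}\label{sec:leibniz}

The companion of a consistent logic is never protoalgebraic \cite[Thm.~40(i)]{BMP}, so we turn to truth-equationality. A set of equations $\tau(x)$ \emph{defines truth} in $\vdash$ if $F=\{a\in A:\A\vDash\tau(a)\}$ for all $\pair{\A,F}\in\Modstar(\vdash)$. A logic is \emph{truth-equational} if it has such a set.

\begin{theorem}
For every logic $\vdash$, a set $\tau(x)$ defines truth in $\vdash$ if and only if it defines truth in $\vdash^l$. Hence $\vdash^l$ is truth-equational if and only if $\vdash$ is.
\end{theorem}

\begin{proof}
One direction follows from $\Modstar(\vdash)\subseteq\Modstar(\vdash^l)$. For the other, suppose that $\tau$ defines truth in $\vdash$, and let $\pair{\A,F}\in\Modstar(\vdash^l)$.

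Let $a\in F$, and let $\epsilon\approx\delta$ be in $\tau$. For each $\chi(v,\vec z\,)$ in which $v$ occurs, the rule
\[
x,\ \chi(\epsilon(x),\vec z\,)\rhd\chi(\delta(x),\vec z\,)
\]
holds in $\Modstar(\vdash)$, hence in $\vdash$, and so does the rule with $\epsilon$ and $\delta$ exchanged. Both are inclusive. Thus no unary polynomial separates $\epsilon(a)$ from $\delta(a)$ with respect to $F$. By \cite[Thm.~4.23]{Font}, this means that $\pair{\epsilon(a),\delta(a)}\in\Omega^{\A}F$, so $\epsilon(a)=\delta(a)$.

Conversely, let $\A\vDash\tau(a)$, and let $\B$ be the subalgebra generated by $a$. Every valuation into $\B$ factors through a substitution into $Fm(x)$, and every rule in the single variable $x$ is inclusive. So $\pair{\B,F\cap B}$ is a model of $\vdash$. In its Leibniz quotient the class of $a$ satisfies $\tau$, and is therefore designated. Hence $a\in F$.
\end{proof}

\section*{Appendix}

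We give two finitely based logics in finite languages whose companions are not finitely based. The first is three-valued and the second is algebraizable.

\begin{example}
Let $\vdash$ be the logic of the matrix with universe $\{0,1,e\}$, designated set $\{1\}$, and one binary operation, written by juxtaposition. We set $01=10=1$, and let all other products be $e$. The following rules are easily seen to be valid:
\begin{gather*}
xy\rhd yx\qquad xy,yz,zw\rhd xw\qquad xx\rhd y\\
(xy)z\rhd xy\qquad x,y,xz\rhd yz\qquad x,xy,yz\rhd z.
\end{gather*}

\emph{These rules axiomatize $\vdash$.} Let $T\ne Fm$ be closed under them. Join $\alpha$ and $\beta$ by an edge if $\alpha\beta\in T$, and call the endpoints of edges \emph{vertices}. By the first three rules, each component of this graph is complete bipartite. By the last two, either $T$ contains no vertex or $T$ is exactly one side of one component.

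A \emph{colouring} $c$ assigns $1$ to the members of $T$, the values $0$ and $1$ to the two ends of each edge, and $e$ to all other formulas. Colourings exist, and the two colours may be exchanged on any component disjoint from $T$. Let $h_c$ be the valuation that agrees with $c$ on variables. By the fourth rule, every compound formula of colour other than $e$ is in $T$. So, by induction, $h_c(\alpha)=c(\alpha)$ whenever $c(\alpha)\ne e$. In particular $h_c[T]\subseteq\{1\}$.

It remains to show, by induction on $\varphi$, that $\varphi\in T$ if $h_c(\varphi)=1$ for all $c$. This is clear for variables, so let $\varphi=\alpha\beta$. Compound formulas never take the value $0$. Hence each of $\alpha,\beta$ is a variable or, by the induction hypothesis, a member of $T$. Thus $\{c(\alpha),c(\beta)\}=\{0,1\}$ for all $c$, and one of $\alpha,\beta$ is a vertex. If the other were not, it would lie in $T$, so no component would meet $T$, and an exchange of colours would give a contradiction. If they lay in different components, we could exchange the colours on one of these. So they lie on opposite sides of one component, and $\varphi\in T$.

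\emph{The companion is not finitely based.} For odd $n\ge3$, let
\[
T=\{x_ix_j:1\le i,j\le n,\ i-j\equiv\pm1\ (\mathrm{mod}\ n)\}.
\]
An odd cycle is not bipartite, so no valuation satisfies $T$. Hence $T\vdash^l x_1(x_2(\cdots x_n))$, and $T$ is not a $\vdash^l$-theory.

Now suppose that $\Gamma\subseteq T$ has fewer than $n$ elements, $\Gamma\vdash\varphi$ and $\Var(\Gamma)\subseteq\Var(\varphi)$. The graph of $\Gamma$ is a forest, so $\Gamma$ is satisfied by an assignment of $0$ and $1$ to the variables, and also by the opposite assignment. Both give $\varphi$ the value $1$, so $\varphi=\alpha\beta$ is compound. If $\alpha$ were compound, $\beta$ would take the value $0$ under both assignments, which is impossible. By symmetry, both $\alpha$ and $\beta$ are variables. As $\vdash$ has no theorems, $\Gamma\ne\emptyset$, so $\alpha\beta$ or $\beta\alpha$ is in $\Gamma$, and $\varphi\in T$. Thus $T$ is closed under all inclusive rules of $\vdash$ with fewer than $n$ premises. Since $n$ is arbitrarily large, $\vdash^l$ has no finite basis.
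\qed
\end{example}

\begin{example}
Take a binary connective $\leftrightarrow$ and unary connectives $s,f,g$. Let $\vdash$ be axiomatized by the rules saying that $\leftrightarrow$ is reflexive, symmetric, transitive and compatible with the four connectives, together with
\[
x,\,x\leftrightarrow y\rhd y\qquad x\rhd x\leftrightarrow(x\leftrightarrow x)\qquad fx\rhd gy.
\]
Since $x\sineq x\leftrightarrow(x\leftrightarrow x)$, this logic is algebraizable, with equivalence formula $x\leftrightarrow y$ and defining equation $x\approx x\leftrightarrow x$ \cite[Thm.~4.7]{BP}.

For $S,S'\subseteq\mathbb N$, let $M(S,S')$ be the matrix on $\mathbb N\times\{0,1\}$ with designated set $\mathbb N\times\{1\}$ and operations
\begin{gather*}
(i,a)\leftrightarrow(j,b)=(\max\{i,j\},[(i,a)=(j,b)]),\qquad s(i,a)=(i+1,0),\\
f(i,a)=(i,[i\in S]),\qquad g(i,a)=(i,[i\in S']),
\end{gather*}
where square brackets denote truth values. It is a model of $\vdash$ if $S=\emptyset$ or $S'=\mathbb N$. Fix $n\ge1$, and let $h,h_1,h_2$ send all variables to $(0,0)$ in
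\[
M(\{n\},\mathbb N\smallsetminus\{0\}),\qquad M(\{n\},\mathbb N),\qquad M(\emptyset,\mathbb N\smallsetminus\{0\})
\]
respectively. The last two matrices are models of $\vdash$. Under each valuation, the first coordinate of the value of $\psi$ is the nesting depth $d(\psi)$ of $s$ in $\psi$. By induction, $h(\psi)=h_1(\psi)$ if $d(\psi)>0$, and $h(\psi)=h_2(\psi)$ if $d(\psi)<n$.

Let $T$ be the set of formulas designated by both $h$ and $h_1$. Then $fs^nx\in T$ and $gx\notin T$, although $fs^nx\vdash^l gx$. So $T$ is not a $\vdash^l$-theory.

On the other hand, let $\Gamma\rhd\varphi$ be an inclusive rule of $\vdash$ whose formulas have depth less than $n$, and let $\sigma[\Gamma]\subseteq T$. Then $h_1$ designates $\sigma\varphi$. If $d(\sigma\varphi)>0$, so does $h$. If $d(\sigma\varphi)=0$, then $s$ occurs in no $\sigma(u)$ with $u\in\Var(\varphi)$. Hence $h$ and $h_2$ agree on $\sigma[\Gamma]\cup\{\sigma\varphi\}$, and again $h$ designates $\sigma\varphi$. So $T$ is closed under all such rules. Since $n$ is arbitrary, $\vdash^l$ has no finite basis.
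\qed
\end{example}

\end{document}
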